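\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{definition*}{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\fc}{\mathfrak c}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Res}{Res}

\title{The realization problem for tame refinement monoids}
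\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every countable tame conical refinement monoid is isomorphic to the monoid $\V(R)$ of a von Neumann regular algebra $R$ over any prescribed field. The proof covers a larger class, which contains wild monoids. We also construct a tame conical refinement monoid of cardinality $\aleph_1$ which is not realized by any regular ring, so countability cannot be relaxed.
\end{abstract}

\maketitle

\section*{Introduction}

Given a ring $R$, write $\V(R)$ for the commutative monoid of equivalence classes of idempotent matrices over $R$. If $R$ is von Neumann regular, then $\V(R)$ is a conical refinement monoid, and Goodearl \cite{Good95} asked which monoids occur in this way. Wehrung \cite{Weh} found a conical refinement monoid of cardinality $\aleph_2$ that does not occur. The question has remained open for countable monoids and for monoids of cardinality $\aleph_1$; see \cite{Ara09} and the introductions of \cite{ABP,ABCPV}.

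Following Ara and Goodearl \cite{AG15}, a refinement monoid is \emph{tame} if it is a direct limit of finitely generated refinement monoids, and \emph{wild} otherwise. Building on \cite{AB,Ara10}, Ara, Bosa and Pardo \cite{ABP} realized all finitely generated conical refinement monoids over every field, and proposed the countable tame monoids as the next goal. The most general result in this direction that we know is due to Ara, Bosa, Cantier, Pardo and Vilalta \cite{ABCPV}, who realize the countable \emph{super adaptable} monoids. These are primely generated, and they are exactly the limits of sequences of finitely generated conical refinement monoids whose connecting maps satisfy a condition called free-injectivity.

In this paper we remove all conditions on the connecting maps, and we also enlarge the class of building blocks.

\begin{definition*}
A conical refinement monoid $N$ is \emph{of finite type} if it has a finite chain of order-ideals $0=N_0\subset N_1\subset\dots\subset N_l=N$ in which each factor $N_i/N_{i-1}$ is isomorphic to $\Z^+$, or to $H\sqcup\{0\}$ for a finitely generated abelian group $H$.
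\end{definition*}

Our main result is the following.

\begin{thmx}\label{ThmA}
Let $M$ be a countable monoid which is a direct limit of monoids of finite type, and let $K$ be a field. Then $M\cong\V(R)$ for a von Neumann regular $K$-algebra $R$. If $M$ has an order-unit, then $R$ can be chosen unital.
\end{thmx}

\begin{thmx}\label{ThmB}
Every countable tame conical refinement monoid is isomorphic to $\V(R)$ for a von Neumann regular algebra $R$ over any prescribed field.
\end{thmx}

Theorem \ref{ThmB} is deduced as follows. Write the monoid as $\varinjlim M_i$, with each $M_i$ a finitely generated refinement monoid. Since the limit is conical, we may divide each $M_i$ by its group of units and so assume that $M_i$ is conical \cite[Remark 2.4]{AG15}. Then $M_i$ is of finite type by Lemma \ref{lem:fg}, and Theorem \ref{ThmA} applies.

Theorem \ref{ThmB} covers all countable primely generated conical refinement monoids, which are tame by \cite[Theorem 0.1]{AP16}. It also covers all countable conical refinement monoids satisfying $2x\le x$ for every $x$, which are tame by \cite[Theorem 4.4]{PW}. Theorem \ref{ThmA} is strictly stronger, because many monoids of finite type are wild (Example \ref{ex:wild}).

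Dimension monoids of cardinality $\aleph_1$ with an order-unit are realizable \cite{GH}, so one might expect Theorem \ref{ThmB} to extend to this cardinality. It does not.

\begin{thmx}\label{ThmC}
There is a tame conical refinement monoid of cardinality $\aleph_1$, with an order-unit, which is not isomorphic to $\V(R)$ for any von Neumann regular ring $R$.
\end{thmx}

This answers in the negative the question, recorded as open in \cite{ABP}, of whether all conical refinement monoids of cardinality at most $\aleph_1$ are realizable. We do not settle the problem for arbitrary countable monoids. In particular, all the monoids realized here are separative. Note, however, that some countable wild monoids are realizable only over countable fields \cite{Ara09,AG17}, so a statement valid over every field cannot cover all of them.

\subsection*{Presentation of the techniques}
We do not use separated graphs or the realization theorems quoted above. After the preliminaries in Section \ref{sec:prelim}, the argument has four parts.

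(1) In Section \ref{sec:algebras} we build regular algebras by attaching \emph{cells} one at a time. A cell is an algebraic Fredholm module, over either a rational function field or a purely infinite simple regular algebra. Attaching a cell has a universal property, and its effect on $\V$ is given by an index map.

(2) In Section \ref{sec:reps} we give three ways to construct representations of cells. The main point is that a cell has a positive and a negative boundary, and a common summand of the two can be cancelled.

(3) In Section \ref{sec:lifting} we lift an arbitrary homomorphism $\V(R)\to N$, where $R$ is built from cells and $N$ is of finite type. The target algebra $T$ is designed for the given homomorphism, and $N$ is only required to be a retract of $\V(T)$. The surplus in $\V(T)$ disappears in the direct limit, and Theorem \ref{ThmA} follows.

(4) In Section \ref{sec:aleph} we observe that the index map of a regular ring yields finitely additive measures subject to constraints visible in $\V(R)$. On $\omega_1$ these constraints can be made inconsistent.

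Several ingredients have precedents. Extensions of a rational function field by finite rank operators appear in Bergman's example \cite[Example 5.10]{vnrr}, in \cite{MM82}, and in the Toeplitz representations of \cite{Ara10,ABP}. The last two papers also enlarge the coefficient field by indeterminates and use $K_1$ to control $\V$. The decomposition of $k((x))$ modulo finite rank goes back to Tate \cite{Tate}, and Lemma \ref{lem:cancel} is modelled on the fact that a Toeplitz extension and its opposite add up to a split extension, as in \cite{BDF}. Subsection \ref{sub:finite} parallels the theory of $I$-systems in \cite{AP16}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Commutative monoids}
Monoids are commutative and additive, $\N=\{1,2,\dots\}$ and $\Z^+=\N\cup\{0\}$. We write $x\le y$ if $y=x+z$ for some $z$. A monoid is \emph{conical} if $x\le0$ forces $x=0$. It is a \emph{refinement monoid} if $x_1+x_2=y_1+y_2$ implies $x_i=z_{i1}+z_{i2}$ and $y_j=z_{1j}+z_{2j}$ for suitable $z_{ij}$. Refinement implies Riesz decomposition: if $x\le\sum y_i$, then $x=\sum x_i$ with $x_i\le y_i$.

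An \emph{order-ideal} is a submonoid that is hereditary for $\le$, and $\gen x$ is the order-ideal generated by $x$. The quotient $N/I$ identifies $x$ and $y$ when $x+a=y+b$ for some $a,b\in I$. In a conical refinement monoid, order-ideals and quotients are again conical refinement monoids, and the order-ideals form a distributive lattice under sum and intersection. We write $G(N)$ for the Grothendieck group. The sequence $G(I)\to G(N)\to G(N/I)\to0$ is exact.

A monoid is \emph{separative} if
\begin{equation}\label{eq:sep}
a+c=b+c\ \text{ and }\ c\in\gen a\cap\gen b\quad\Longrightarrow\quad a=b;
\end{equation}
see \cite[Lemma 2.1]{AGOP}. By \cite[Theorem 4.5]{AGOP}, a refinement monoid $N$ is separative provided that $I$ and $N/I$ are separative for some order-ideal $I$. Hence monoids of finite type are separative.

\begin{lemma}\label{lem:pushout}
Let $I$ and $J$ be order-ideals of a refinement monoid. Then $I+J$ is the pushout of $I\leftarrow I\cap J\to J$. Consequently $(I+J)/J\cong I/(I\cap J)$, and the kernel of $G(J)\to G(I+J)$ is the image of the kernel of $G(I\cap J)\to G(I)$.
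\end{lemma}

\begin{proof}
Let $f$ and $g$ be homomorphisms from $I$ and $J$ to a monoid, agreeing on $I\cap J$. Suppose $x+y=x'+y'$ with $x,x'\in I$ and $y,y'\in J$. Refinement gives $x=a+b$, $x'=a+c$, $y=c+d$ and $y'=b+d$. Here $b,c\in I\cap J$, so $f(x)+g(y)=f(x')+g(y')$. This proves the first assertion. The others follow because quotients are cokernels and $G$ preserves pushouts.
\end{proof}

\subsection{Monoids of finite type}\label{sub:finite}

\begin{lemma}\label{lem:fg}
Every finitely generated conical refinement monoid is of finite type.
\end{lemma}

\begin{proof}
An order-ideal is generated, as a monoid, by the generators that it contains. So there are finitely many order-ideals, and each factor $S$ of a maximal chain is simple and has a finite set $Y$ of nonzero generators. If $S$ has an atom, then $S\cong\Z^+$ by \cite[Proposition 1.2]{AG15}.

Otherwise every $y\in Y$ has the form $y'+w$ with $y'\in Y$ and $w\neq0$. Iterating in the finite set $Y$, we find $y_0\le y$ with $y_0=y_0+w_0$ for some $w_0\ne0$. By simplicity, $y_0$ dominates every element of $S$. Thus $2b\le a$ for all nonzero $a,b\in S$, and the equation $b+c=a$ has a solution $c\ne0$. Therefore $S\setminus\{0\}$ is a group, and it is finitely generated.
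\end{proof}

Let $N$ be of finite type. Its lattice of order-ideals is distributive and has a finite maximal chain, so it is finite. Intersecting the defining chain with an order-ideal $I$, we see that $G(I)$ is finitely generated.

Call $I$ \emph{local} if it has a largest proper order-ideal $I^-$. Every order-ideal is a sum of local ones. For $I$ local, put
\[
\Gamma_I=I\setminus I^-,\qquad H_I=\ker\bigl(G(I^-)\to G(I)\bigr).
\]
Each element of $\Gamma_I$ generates $I$. By Lemma \ref{lem:pushout}, $I/I^-$ is isomorphic to a factor of the defining chain. We call $I$ \emph{free} if $I/I^-\cong\Z^+$, and \emph{regular} otherwise. For $I$ free, let $\rk\colon G(I)\to\Z$ be the induced map. For any $p\in I$ of rank one,
\begin{equation}\label{eq:free}
G(I)=\Z p\oplus G(I^-)/H_I.
\end{equation}

\begin{lemma}\label{lem:component}
Let $I$ be a local order-ideal of $N$. The map $\Gamma_I\to G(I)$ is injective. Its image is $G(I)$ if $I$ is regular, and $\{g:\rk g>0\}$ if $I$ is free. In the free case, every finite subset of $\Gamma_I$ has a lower bound of rank one.
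\end{lemma}

\begin{proof}
Injectivity follows from \eqref{eq:sep}. To find the image, assume by induction that the lemma holds for all local $J\subsetneq I$. We claim that $y\le\gamma$ for all $y\in I^-$ and $\gamma\in\Gamma_I$.

If $\gamma=\gamma'+y'$ with $y'\in I^-$, then $\gamma'\in\Gamma_I$. So it suffices to treat $y\in\Gamma_J$ with $J\subsetneq I$ local, as such elements generate $I^-$. Since $y\le n\gamma$ for some $n$, Riesz decomposition gives $\delta_1\in\Gamma_J$ with $\gamma=\gamma'+\delta_1$. Repeating with $\gamma'$, we get $\gamma\ge\delta_1+\dots+\delta_m$ with $\delta_i\in\Gamma_J$ and $m$ as large as we like. By the lemma for $J$, this sum dominates $y$ when $m$ is large. The claim follows.

By the claim, the image of $\Gamma_I$ is a union of cosets of the image of $G(I^-)$. It is therefore the preimage in $G(I)$ of the subset $(I/I^-)\setminus\{0\}$ of $G(I/I^-)$, as asserted.

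Finally, let $I$ be free, let $p_0$ have rank one, and let $\gamma_1,\dots,\gamma_n\in\Gamma_I$. Write $\gamma_i=(\rk\gamma_i)p_0+y_i-y_i'$ in $G(I)$, with $y_i,y_i'\in I^-$. Then $p_0-\sum y_i'\in\Gamma_I$ is the desired lower bound.
\end{proof}

We regard $\Gamma_I$ as a subset of $G(I)$. For $I$ regular, $e_I$ denotes the neutral element of the group $\Gamma_I$. It follows from the lemma, by induction, that $N$ is countable.

\begin{lemma}\label{lem:extend}
Let $N$ and $N'$ be of finite type, with local order-ideals $I$ and $I'$. Let $L$ be an order-ideal of $N$ with $L\cap I=I^-$, and let $f\colon L\to N'$ be a homomorphism with $f(I^-)\subseteq I'$. Let $h\colon G(I)\to G(I')$ be a homomorphism compatible with $f|_{I^-}$. Assume that $I'$ is regular, or that $I$ and $I'$ are free and $h$ preserves rank. Then $f$ extends to a homomorphism $L+I\to N'$ that agrees with $h$ on $\Gamma_I$.
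\end{lemma}

\begin{proof}
Lemma \ref{lem:component} gives $h(\Gamma_I)\subseteq\Gamma_{I'}$. Since $\Gamma_{I'}+I'\subseteq\Gamma_{I'}$ and $\Gamma_{I'}$ embeds in $G(I')$, the maps $f|_{I^-}$ and $h|_{\Gamma_I}$ together define a homomorphism $I\to I'$. Now apply Lemma \ref{lem:pushout}.
\end{proof}

\subsection{Rings and algebras}
For a unital ring $R$, let $\proj R$ be the category of finitely generated projective right modules, so that $\V(R)$ is its monoid of isomorphism classes. We use the following standard facts.

Regularity passes to matrix rings, corners and direct limits. A ring is regular if an ideal and the corresponding quotient are regular \cite[Lemma 1.3]{vnrr}. The functor $\V$ commutes with direct limits, and $\V(eM_n(R)e)\cong\gen{[e]}$ for an idempotent $e\in M_n(R)$.

Let $R$ be regular. Then $I\mapsto\V(I)$ is an isomorphism from the lattice of ideals of $R$ to the lattice of order-ideals of $\V(R)$ \cite[Proposition 7.3]{GW}, and $\V(R/I)\cong\V(R)/\V(I)$ \cite[Proposition 1.4]{AGOP}. Moreover $K_0(I)=G(\V(I))$, and for unital $R$ there is an exact sequence
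\begin{equation}\label{eq:K}
K_1(R)\to K_1(R/I)\xrightarrow{\ \partial\ }K_0(I)\to K_0(R)\to K_0(R/I)\to0.
\end{equation}
If $b\in M_n(R)$ is invertible modulo $I$, then $\partial[b+M_n(I)]=[\ker b]-[\coker b]$; see \cite{MM87}.

\section{The algebras}\label{sec:algebras}

In this section $k$ is a field.

\subsection{Cells}
A \emph{dual pair} is an infinite-dimensional $k$-space $W$ together with a subspace $W'$ of its dual that separates points. Let $\cL(W)$ be the algebra of endomorphisms $c$ of $W$ with $W'c\subseteq W'$. It has an ideal $\cF(W)=W\otimes W'$, where $w\otimes\varphi$ is the operator $v\mapsto\varphi(v)w$. Any finitely many vectors and functionals lie in the spans of a finite biorthogonal system, and every such system can be enlarged.

\begin{definition}
A \emph{cell} $\fc$ over $k$ consists of a unital regular $k$-algebra $A$, a finite set $\Lambda$ of \emph{sites}, and, for each $\lambda\in\Lambda$, two dual pairs $W_\lambda^\pm$ and a unital homomorphism
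\[
\sigma_\lambda\colon A\to\cL(W_\lambda),\qquad W_\lambda=W_\lambda^+\oplus W_\lambda^-,
\]
whose image commutes modulo $\cF(W_\lambda)$ with the projection onto $W_\lambda^+$. The \emph{cell algebra} is
\[
C=\Bigl\{(a,(c_\lambda^\pm))\in A\times\prod_{\lambda,\pm}\cL(W_\lambda^\pm)\ :\ \sigma_\lambda(a)-(c_\lambda^+\oplus c_\lambda^-)\in\cF(W_\lambda)\text{ for all }\lambda\Bigr\}.
\]
\end{definition}

We use $i,j$ for the indices $(\lambda,\pm)$. The projection $C\to A$ has kernel $\bigoplus_j\cF(W_j)$. It is surjective, since the diagonal corners of the $\sigma_\lambda(a)$ give a lift of $a$. Only two kinds of cells will be used.

\smallskip
\emph{Rational cells.} Here $A=k(z)$, and $\Lambda$ is a finite, possibly empty, subset of $k$. For $\lambda\in\Lambda$, put $x=z-\lambda$ and
\[
W_\lambda=k((x)),\qquad W_\lambda^+=k[[x]],\qquad W_\lambda^-=x^{-1}k[x^{-1}].
\]
The functionals on $W^\pm_\lambda$ are $v\mapsto\Res(vw)$ for $w\in W_\lambda^\mp$, and $\sigma_\lambda$ is multiplication. The elements of $k(z)$ that commute with the projection modulo $\cF(W_\lambda)$ form a subfield containing $k$ and $z$. So this is a cell.

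With respect to the powers of $x$, the algebra $\cL(W_\lambda^+)$ consists of the row-finite matrices, and $\cF(W_\lambda^+)$ of those with finitely many nonzero columns. For $W_\lambda^-$, interchange rows and columns.

\smallskip
\emph{Infinite cells.} Here $A$ is a unital regular $k$-algebra with $\V(A)=\{0,\infty\}$. That is, $A\cong A\oplus A\neq0$ as modules, and every nonzero idempotent is equivalent to $1$. There is one site. Both spaces $W^\pm$ are $A$, paired with the full dual, and $\sigma$ is left multiplication on each summand. In this case $C\to A$ has a unital splitting.

\begin{definition}\label{def:rep}
Let $T$ be a unital $k$-algebra. A \emph{representation} of $\fc$ on $P\in\proj T$ with \emph{boundary} $(X_j)$, where $X_j\in\proj T$, consists of a unital $k$-algebra homomorphism $\theta\colon C\to\End(P)$ and $k$-linear maps
\[
\iota_j\colon W_j\to\Hom(X_j,P),\qquad\pi_j\colon W_j'\to\Hom(P,X_j)
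\]
such that
\begin{equation}\label{eq:rep}
\pi_i(\varphi)\iota_j(w)=\delta_{ij}\varphi(w)1_{X_j},\qquad \theta(w\otimes\varphi)=\iota_j(w)\pi_j(\varphi)\ \text{ for }w\otimes\varphi\in\cF(W_j).
\end{equation}
\end{definition}

If $\varphi(w)=1$, then $\iota_j(w)=\theta(w\otimes\varphi)\iota_j(w)$ and $\pi_j(\varphi)=\pi_j(\varphi)\theta(w\otimes\varphi)$. It follows that, for $c\in C$,
\begin{equation}\label{eq:equiv}
\theta(c)\iota_j(w)=\iota_j(c_jw),\qquad\pi_j(\varphi)\theta(c)=\pi_j(\varphi c_j).
\end{equation}
A direct sum of representations is a representation, whose boundary is the direct sum of the boundaries.

\subsection{Attaching a cell}
Let $R$ be a unital regular $k$-algebra, possibly zero, and let $\fc$ be a rational or infinite cell. Choose $X_j\in\proj R$, with $X^+=X^-$ if $\fc$ is infinite. Put
\begin{gather*}
U=\bigoplus_jW_j\otimes_kX_j,\qquad U'=\bigoplus_j\Hom_R(X_j,R)\otimes_kW_j',\\
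\cK=U\otimes_RU'=\bigoplus_{i,j}W_i\otimes_k\Hom_R(X_j,X_i)\otimes_kW_j'.
\end{gather*}
Define $U'\times U\to R$ by $(\eta\otimes\varphi)(w\otimes\xi)=\varphi(w)\eta(\xi)$ on summands with the same index, and by zero on the others. This makes
$\mathcal J=\left(\begin{smallmatrix}R&U'\\U&\cK\end{smallmatrix}\right)$
an algebra.

The algebra $C$ acts on $U$, $U'$ and $\cK$ through its actions on the $W_j$ and $W_j'$. An element $f=w\otimes\varphi$ of $\cF(W_j)$ acts in the same way as $\hat f=w\otimes1_{X_j}\otimes\varphi\in\cK$. Hence the pairs $(f,-\hat f)$, for $f\in\bigoplus_j\cF(W_j)$, form an ideal of the semidirect product $C\oplus\cK$ which annihilates $U$ and $U'$ and meets $\cK$ trivially. Let $E$ be the quotient by this ideal. We say that
\[
R'=\begin{pmatrix}R&U'\\U&E\end{pmatrix}
\]
is obtained from $R$ by \emph{attaching $\fc$ along $(X_j)$}. Note that $R'/\mathcal J\cong E/\cK\cong A$.

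Since $R$ is a corner of $R'$, we may regard $\proj R$ as a full subcategory of $\proj R'$. The second row of $R'$ is a module $P$, which we call the \emph{new module}. It satisfies $\End(P)=E$, and it carries an evident representation of $\fc$ with boundary $(X_j)$. This representation is universal.

\begin{lemma}\label{lem:universal}
Let $F\colon\proj R\to\proj T$ be a $k$-linear functor, and suppose that $\fc$ has a representation on $P'\in\proj T$ with boundary $(F(X_j))$. Then $F$ extends, up to natural isomorphism, to a $k$-linear functor $\proj R'\to\proj T$ sending $P$ to $P'$.
\end{lemma}

\begin{proof}
Identify $X_j$ with $\Hom_R(R,X_j)$. Define $R'\to\End_T(F(R)\oplus P')$ by $F$ on $R$, by $\theta$ on $C$, and by
\begin{gather*}
w\otimes\xi\mapsto\iota_j(w)F(\xi),\qquad\eta\otimes\varphi\mapsto F(\eta)\pi_j(\varphi),\\
w\otimes\alpha\otimes\varphi\mapsto\iota_i(w)F(\alpha)\pi_j(\varphi)
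\end{gather*}
on $U$, $U'$ and $\cK$. By \eqref{eq:rep} and \eqref{eq:equiv}, this is a well-defined unital homomorphism. The required functor is $-\otimes_{R'}(F(R)\oplus P')$.
\end{proof}

\begin{proposition}\label{prop:attach}
Assume that $\V(R)$ is of finite type. Put $p=[P]$, $x_j=[X_j]$, $x=\sum_jx_j$ and $I=\gen p\subseteq\V(R')$.
\begin{enumerate}
\item $R'$ is regular, $\V(R')$ is of finite type, $\V(R)$ is an order-ideal of $\V(R')$, and $\V(R')=\V(R)+I$.
\item $I$ is local, $I^-=I\cap\V(R)=\gen x$, and $I/I^-\cong\V(A)$.
\item $nx\le p$ for all $n\in\N$, and $p+x_\lambda^+=p+x_\lambda^-$ for all $\lambda\in\Lambda$.
\item If $\fc$ is rational, then $I$ is free, $\rk p=1$, and the group $H_I$ is generated by the elements $x_\lambda^+-x_\lambda^-$.
\item If $\fc$ is infinite, then $I$ is regular, $p=e_I$, and $G(I^-)\to G(I)$ is an isomorphism.
\end{enumerate}
\end{proposition}

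\begin{proof}
Choose in each $W_j$ a biorthogonal system $(w_{jl},\varphi_{jl})$ of some size $n_j$. Then $\varepsilon=\sum w_{jl}\otimes1\otimes\varphi_{jl}$ is an idempotent of $\cK$, and $\varepsilon P\cong\bigoplus_jX_j^{n_j}$. The algebra $\mathcal J$ is the directed union of the corresponding corners $\End_R(R\oplus\bigoplus_jX_j^{n_j})$. So $\mathcal J$ is regular and $\V(\mathcal J)=\V(R)$. Therefore $R'$ is regular and $\V(R')/\V(R)\cong\V(A)$. The equality $\V(R')=\V(R)+I$ follows from Riesz decomposition. This proves (1), and the idempotents $\varepsilon$ also show that $nx\le p$.

If $Y\in\proj R$, every map $Y\to P^m$ has its image in $(\varepsilon P)^m$ for some $\varepsilon$. Hence $I\cap\V(R)=\gen x$.

Now let $v\in I\setminus\V(R)$. As $\V(A)$ is simple, $p\le nv+y$ for some $n\in\N$ and $y\in\V(R)$. Thus $P=P_1\oplus Y$ with $[P_1]\le nv$ and $Y\in\proj R$. The projection onto $Y$ belongs to $\cK$, so it lies under some $\varepsilon$, and $(1-\varepsilon)P$ is a summand of $P_1$. Enlarging the biorthogonal systems, we see that $x\le[(1-\varepsilon)P]\le nv$. Since $[Y]\in\gen x$, we get $p\in\gen v$. This proves (2).

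We have $\V(E)=I$ and $\V(\cK)=I^-$, so \eqref{eq:K} gives an exact sequence
\[
K_1(E)\to K_1(A)\xrightarrow{\ \partial\ }G(I^-)\to G(I)\to K_0(A)\to0.
\]
If $\fc$ is infinite, then $E\to A$ has a unital splitting and $K_0(A)=0$. So $\partial=0$ and $p=2p$, which gives (5). The second part of (3) is trivial in this case.

Let $\fc$ be rational. The group $K_1(A)=k(z)^\times$ is generated by the $z-\lambda$, for $\lambda\in\Lambda$, and the functions $f$ with no zero or pole in $\Lambda$. For such $f$, the operators $\sigma_\lambda(f^{\pm1})$ preserve $W_\lambda^+$. So their diagonal corners are mutually inverse, $f$ lifts to a unit of $C$, and $\partial f=0$.

The diagonal corners of $z-\lambda$ are invertible at the other sites. At $\lambda$ they are the forward shift on $W_\lambda^+$ and the backward shift on $W_\lambda^-$. Let $c,c'\in C$ be the lifts of $z-\lambda$ and its inverse given by diagonal corners. Then $1-c'c$ and $1-cc'$ are rank one idempotents of $\cF(W_\lambda^-)$ and $\cF(W_\lambda^+)$, respectively. So $c$ acts on $P$ with kernel $X_\lambda^-$ and cokernel $X_\lambda^+$. This gives (4) and the rest of (3).
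\end{proof}

\begin{definition}
A $k$-algebra is \emph{cellular} if it is obtained from the zero ring by attaching finitely many rational or infinite cells over $k$.
\end{definition}

By Proposition \ref{prop:attach}, a cellular algebra is regular and its monoid is of finite type. Attaching a rational cell without sites replaces $R$ by $R\times k(z)$.

\begin{example}\label{ex:wild}
Let $k$ be infinite, and let $H$ be a nonzero subgroup of $\Z^m$ with $H\cap(\Z^+)^m=0$. Attach a rational cell to $k(z)^m$ so that the differences $x_\lambda^+-x_\lambda^-$ generate $H$ and $x$ is an order-unit. The resulting monoid of finite type is
\[
(\Z^+)^m\sqcup\bigl(\N\times\Z^m/H\bigr).
\]
It is not cancellative, although $a+b=a$ implies $b=0$. So it is wild by \cite[Theorem 2.12]{AG15}. The case $m=2$, $H=\Z(1,-1)$ is the monoid $\overline{\mathcal M}$ studied in \cite{AG15,AG17}.
\end{example}

\section{Representations of cells}\label{sec:reps}

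Throughout this section, $k\subseteq k'$ are fields, $T$ is a unital $k'$-algebra, and $\fc$ is a cell over $k$ with cell algebra $C$.

\begin{lemma}\label{lem:cancel}
If $\fc$ has a representation on $P\in\proj T$ with boundary $(X_\lambda^\pm\oplus D_\lambda)$, then it has a representation on $P$ with boundary $(X_\lambda^\pm)$.
\end{lemma}

\begin{proof}
It suffices to remove $D=D_\lambda$ for one site $\lambda$. The $D$-components of the maps $\iota_\lambda^\pm$ and $\pi_\lambda^\pm$ combine into linear maps
\[
\iota^D\colon W_\lambda\to\Hom(D,P),\qquad\pi^D\colon W_\lambda'\to\Hom(P,D)
\]
with $\pi^D(\varphi)\iota^D(w)=\varphi(w)1_D$. Hence $\kappa(w\otimes\varphi)=\iota^D(w)\pi^D(\varphi)$ defines a homomorphism $\kappa\colon\cF(W_\lambda)\to\End(P)$.

For $c=(a,(c_j))\in C$, put $\tilde c=c_\lambda^+\oplus c_\lambda^-$ and $\delta(c)=\sigma_\lambda(a)-\tilde c\in\cF(W_\lambda)$. By \eqref{eq:equiv}, we have $\theta(c)\kappa(f)=\kappa(\tilde cf)$ and $\kappa(f)\theta(c)=\kappa(f\tilde c)$. Define
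\[
\theta'(c)=\theta(c)+\kappa(\delta(c)).
\]
Since $c\mapsto\sigma_\lambda(a)$ and $c\mapsto\tilde c$ are unital homomorphisms, $\delta(1)=0$ and
\[
\delta(cd)=\tilde c\,\delta(d)+\delta(c)\tilde d+\delta(c)\delta(d)\qquad(c,d\in C).
\]
Therefore $\theta'$ is a unital homomorphism. It agrees with $\theta$ on the finite rank operators at the other sites. For $w\otimes\varphi\in\cF(W_\lambda^\pm)$ we have
\[
\theta'(w\otimes\varphi)=\iota_\lambda^\pm(w)\pi_\lambda^\pm(\varphi)-\iota^D(w)\pi^D(\varphi).
\]
So \eqref{eq:rep} holds for $\theta'$ once $\iota_\lambda^\pm$ and $\pi_\lambda^\pm$ are replaced by their $X_\lambda^\pm$-components.
\end{proof}

The next lemma will allow several rational cells to share one target cell.

\begin{lemma}\label{lem:translate}
Let $\fc$ be rational with set of sites $\Lambda$, and let $t\in k'$ be transcendental over $k$.
\begin{enumerate}
\item $\fc$ has a representation with zero boundary on every $Z\in\proj T$.
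\item Let $\fc'$ be a rational cell over $k'$ with set of sites $\Lambda'\supseteq\Lambda+t$. Assume that $\mu-t$ is transcendental over $k$ for all $\mu\in\Lambda'\setminus(\Lambda+t)$. If $\fc'$ has a representation on $P$ with boundary $(X_\mu^\pm)_{\mu\in\Lambda'}$, then $\fc$ has one on $P$ with boundary $(X_{\lambda+t}^\pm)_{\lambda\in\Lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), send $(f,(c_j))\in C$ to $f(t)1_Z$.

For (2), we define a unital $k$-algebra homomorphism from $C$ to the cell algebra $C'$ of $\fc'$. Let $c=(f,(c_\lambda^\pm))\in C$. The first coordinate of its image is $f^t=f(z-t)\in k'(z)$.

At a site $\mu=\lambda+t$, the expansion of $f^t$ in powers of $z-\mu$ has the same coefficients as the expansion of $f$ in powers of $z-\lambda$. There we take the operators over $k'$ having the same matrices as $c_\lambda^\pm$. They differ from the diagonal corners of $\sigma_\mu(f^t)$ by elements of $\cF(W_\mu^\pm)$.

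At any other site $\mu$, the function $f^t$ has no pole, so $\sigma_\mu(f^t)$ preserves $W_\mu^+$. There we take its two diagonal corners, which depend multiplicatively on $f$.

The resulting homomorphism $C\to C'$ sends $w\otimes\varphi\in\cF(W_\lambda^\pm)$ to $w\otimes\varphi\in\cF(W_{\lambda+t}^\pm)$, where vectors and functionals are identified through $k((x))\subseteq k'((x))$. Compose it with the given $\theta$, and restrict the maps $\iota^\pm_{\lambda+t}$ and $\pi^\pm_{\lambda+t}$.
\end{proof}

\begin{lemma}\label{lem:absorb}
\begin{enumerate}
\item Given finitely many unital $k$-algebras, there is a unital regular $k'$-algebra $A_\infty$ with $\V(A_\infty)=\{0,\infty\}$ in which they all embed unitally.
\item Suppose that $C$ embeds unitally in such an algebra $A_\infty$, and that there is a unital $k'$-algebra homomorphism $A_\infty\to\End(P)$, where $P\in\proj T$. Then, for any $Y_\lambda\in\proj T$ with $[Y_\lambda]\in\gen{[P]}$, the cell $\fc$ has a representation on $P$ with boundary $X_\lambda^+=X_\lambda^-=Y_\lambda$.
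\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathfrak m$ be an infinite cardinal bounding the dimensions of the given algebras, and let $\Omega$ be a $k'$-space of dimension $\mathfrak m$. Let $A_\infty$ be the quotient of $\End_{k'}(\Omega)$ by the ideal of operators of rank less than $\mathfrak m$. It is regular. Its nonzero idempotents lift to idempotents of rank $\mathfrak m$, and $\Omega\cong\Omega\oplus\Omega$, so $\V(A_\infty)=\{0,\infty\}$. Each given algebra $B$ acts on $(k'\otimes_kB)^{(\mathfrak m)}\cong\Omega$, and its nonzero elements have rank $\mathfrak m$.

(2) Regard $C$ as a subalgebra of $A_\infty$. For each $j$, choose $w_j\in W_j$ and $\varphi_j\in W_j'$ with $\varphi_j(w_j)=1$. Then choose $u_j,v_j\in A_\infty$ with $u_jv_j=w_j\otimes\varphi_j$ and $v_ju_j=1$. The elements
\[
\iota_j(w)=(w\otimes\varphi_j)u_j,\qquad\pi_j(\varphi)=v_j(w_j\otimes\varphi)
\]
satisfy \eqref{eq:rep} in $A_\infty$. Their images in $\End(P)$ give a representation in which every boundary module is $P$. Since $P\cong P\oplus P$, we can write $P\cong Y_\lambda\oplus D_\lambda$. Now apply Lemma \ref{lem:cancel}.
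\end{proof}

\section{Lifting homomorphisms}\label{sec:lifting}

We first show how a relation of the form given in Proposition \ref{prop:attach}(3) decomposes over local order-ideals. For $u$ in a monoid of finite type, let $Q(u)$ be the set of maximal members among the local order-ideals contained in $\gen u$.

\begin{lemma}\label{lem:decompose}
Let $N$ be of finite type, let $u\in N$, and put $Q=Q(u)$.
\begin{enumerate}
\item We have $u=\sum_{J\in Q}u_J$ with $u_J\in\Gamma_J$. If $u=2u$, then every $J\in Q$ is regular and $u=\sum_{J\in Q}e_J$.
\item Suppose that $u+x^+=u+x^-$ and that $n(x^++x^-)\le u$ for all $n\in\N$. Then there are $d\in N$ and $b_J^\pm\in J$ such that
\[
x^++d=\sum_{J\in Q}b_J^+,\qquad x^-+d=\sum_{J\in Q}b_J^-.
\]
They can be chosen with $b_J^+=b_J^-$ for $J$ regular, and with $b_J^\pm\in J^-$ and $b_J^+-b_J^-\in H_J$ for $J$ free.
\end{enumerate}
\end{lemma}

\begin{proof}
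Put $I=\gen u=\sum_{J\in Q}J$. For $J\in Q$, put $I_J=J^-+\sum_{J'\in Q\setminus\{J\}}J'$. Distributivity gives $I_J\cap J=J^-$, so $I/I_J\cong J/J^-$. For $J$ free, this yields a homomorphism $\rk_J\colon I\to\Z^+$ that extends the rank on $J$ and vanishes on $I_J$.

(1) Write $u=\sum u_J$ with $u_J\in J$. If $u_J\in J^-$, then $u\in I_J\ne I$, which is impossible. Suppose that $u=2u$. No $J\in Q$ is free, since otherwise $0<\rk_Ju=2\rk_Ju$. The idempotents $u$ and $e=\sum e_J$ both generate $I$, so each dominates the other, and $u=u+e=e$.

(2) Put $J^\circ=J^-$ for $J$ free and $J^\circ=J$ for $J$ regular, and let $I^\circ=\sum_{J\in Q}J^\circ$. The hypothesis gives $x^\pm\in I$ and $\rk_Jx^\pm=0$ for every free $J\in Q$. Decomposing $x^\pm$ along $I=\sum J$, we obtain $x^\pm\in I^\circ$.

We pass from $I^\circ$ to $I$ by adding the free members $J$ of $Q$ one at a time. At each step, $J$ meets the previous sum in $J^-$. So, by Lemma \ref{lem:pushout}, the kernel of $G(I^\circ)\to G(I)$ is the sum of the images of these groups $H_J$. It contains $x^+-x^-$. Hence there are $a_J^\pm\in J^\circ$ and $c\in I^\circ$ such that
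\[
x^++\sum_Ja_J^-+c=x^-+\sum_Ja_J^++c,
\]
where $a_J^+-a_J^-\in H_J$ for $J$ free and $a_J^\pm=0$ for $J$ regular. Write $x^-+c=\sum c_J$ with $c_J\in J^\circ$. Then $b_J^\pm=a_J^\pm+c_J$ and $d=\sum a_J^-+c$ have the required properties.
\end{proof}

The following result is the inductive step in the proof of Theorem \ref{ThmA}.

\begin{theorem}\label{thm:lift}
Let $k$ be an infinite field, $R$ a cellular $k$-algebra, $N$ a monoid of finite type, and $\rho\colon\V(R)\to N$ a homomorphism. Then there are a field $k'\supseteq k$, a cellular $k'$-algebra $T$, homomorphisms
\[
N\xrightarrow{\ s\ }\V(T)\xrightarrow{\ r\ }N\qquad\text{with }rs=\mathrm{id}_N,
\]
and a $k$-linear functor $F\colon\proj R\to\proj T$ with $\V(F)=s\rho$.
\end{theorem}

\begin{proof}
Let $0=R_0,R_1,\dots,R_m=R$ be the successive algebras in the construction of $R$. Say that $R_\nu$ arises by attaching the cell $\fc_\nu$, with set of sites $\Lambda_\nu$, along $(X_{\nu\lambda}^\pm)$, and that $P_\nu$ is the new module. Put $k'=k(t_1,\dots,t_m)$, with independent indeterminates $t_\nu$. By Lemma \ref{lem:absorb}(1), choose a $k'$-algebra $A_\infty$ containing the cell algebras of all the $\fc_\nu$.

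\smallskip
\emph{Step 1: choices in $N$.}
Put $u_\nu=\rho[P_\nu]$, $x_{\nu\lambda}^\pm=\rho[X_{\nu\lambda}^\pm]$ and $Q_\nu=Q(u_\nu)$. By Proposition \ref{prop:attach}(3), Lemma \ref{lem:decompose}(2) applies at every site. It gives elements satisfying
\begin{equation}\label{eq:boundary}
x_{\nu\lambda}^\pm+d_{\nu\lambda}=\sum_{J\in Q_\nu}b_{\nu\lambda J}^\pm
\end{equation}
and the further conditions stated there. Also write $u_\nu=\sum_{J\in Q_\nu}u_{\nu J}$ with $u_{\nu J}\in\Gamma_J$.

For each regular local order-ideal $J$ of $N$, put $p_J=e_J$. For each free one, use Lemma \ref{lem:component} to choose $p_J\in\Gamma_J$ of rank one below all the $u_{\nu J}$ with $J\in Q_\nu$. Then
\begin{equation}\label{eq:object}
u_\nu=\sum_{J\in Q_\nu}p_J+w_\nu
\end{equation}
for some $w_\nu\in N$. If $\fc_\nu$ is infinite, then $u_\nu=2u_\nu$. In that case all members of $Q_\nu$ are regular and we take $w_\nu=0$, by Lemma \ref{lem:decompose}(1).

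\smallskip
\emph{Step 2: construction of $T$, $s$ and $r$.}
List the local order-ideals of $N$ so that each comes after all those it contains. We treat them in this order, starting from the zero ring. Let $J$ be the next one and let $L$ be the sum of the previous ones, so that $L\cap J=J^-$.

Suppose that we have a cellular $k'$-algebra $T_0$ and homomorphisms $s\colon L\to\V(T_0)$ and $r\colon\V(T_0)\to N$ such that $rs$ is the inclusion. We attach cells to $T_0$ and extend $s$ to $L+J$ and $r$ to the new monoid, keeping this property. The last new module attached will be called $P_J$, and it will satisfy
\begin{equation}\label{eq:PJ}
s(p_J)=[P_J],\qquad s(J)\subseteq\gen{[P_J]}.
\end{equation}
Boundaries are specified by their classes.

\emph{Suppose that $J$ is free.} Choose finitely many pairs $(h^+,h^-)$ in $J^-$ whose differences generate $H_J$. Include a pair $(y,y)$ with $\gen y=J^-$. Attach one rational cell over $k'$ with the following sites:
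\begin{itemize}
\item for each chosen pair, a site in $k$ with boundary $s(h^\pm)$, these sites being distinct;
\item for each $\nu$ with $J\in Q_\nu$ and each $\lambda\in\Lambda_\nu$, the site $\lambda+t_\nu$ with boundary $s(b_{\nu\lambda J}^\pm)$.
\end{itemize}
The cells $\fc_\nu$ in the second item are rational, because $J$ is free.

Let $P_J$ be the new module and $I=\gen{[P_J]}$. By Proposition \ref{prop:attach}, $I^-$ is the order-ideal generated by $s(J^-)$, so $r(I^-)\subseteq J^-$. Moreover $H_I$ is the image of $H_J$ under the map induced by $s$. It follows that the map induced by $r$ sends $H_I$ into $H_J$. By \eqref{eq:free}, we obtain rank-preserving homomorphisms
\[
G(J)\to G(I)\to G(J),\qquad p_J\mapsto[P_J]\mapsto p_J,
\]
compatible with $s$ and $r$, whose composite is the identity. Lemma \ref{lem:extend} extends $s$ and $r$ as required.

\emph{Suppose that $J$ is regular.} Choose generators $g_1,\dots,g_n$ of the group $\Gamma_J=G(J)$. Attach $n$ rational cells without sites. This gives an algebra $T_1$ with $\V(T_1)=\V(T_0)\oplus(\Z^+)^n$. Extend $r$ by sending the new generators to the $g_l$. Put $S=J^-\oplus(\Z^+)^n$ and $\tilde s=s\oplus\mathrm{id}\colon S\to\V(T_1)$. The map $r\tilde s$ induces a surjection $G(S)\to G(J)$, whose kernel is finitely generated.

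Choose finitely many pairs $(h^+,h^-)$ in $S$ whose differences generate this kernel, including a pair $(y,y)$ with $\gen y=S$. Attach a rational cell having one site, with boundary $\tilde s(h^\pm)$, for each pair. Let $B$ be the new module and $I_1=\gen{[B]}$. Then $I_1^-$ is generated as an order-ideal by $\tilde s(S)$, so $r(I_1^-)\subseteq J$. By Proposition \ref{prop:attach}(4) and \eqref{eq:free}, the maps $\tilde s$ and $r$ induce homomorphisms
\[
G(J)\to G(I_1)\to G(J),
\]
where the second sends $[B]$ to $0$. Their composite is the identity. Extend $r$ by Lemma \ref{lem:extend}, using the second map.

Finally, attach the infinite cell given by $A_\infty$ along $(B,B)$. Let $P_J$ be the new module and $I=\gen{[P_J]}$. By Proposition \ref{prop:attach}, $I$ is regular, $I^-=I_1$, and $G(I_1)\to G(I)$ is an isomorphism. The maps above thus become $G(J)\to G(I)\to G(J)$, and Lemma \ref{lem:extend} extends $s$ and $r$. We have $s(e_J)=e_I=[P_J]$, so \eqref{eq:PJ} holds. Note that $\End(P_J)$ receives a unital homomorphism from $A_\infty$.

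When all local order-ideals have been treated, we have $T$, $s$ and $r$.

\smallskip
\emph{Step 3: construction of $F$.}
Suppose that $F$ has been defined on $\proj R_{\nu-1}$ and induces $s\rho$ there. We claim that, for each $J\in Q_\nu$, the cell $\fc_\nu$ has a representation on $P_J$ with boundary of classes $s(b_{\nu\lambda J}^\pm)$.

For $J$ free, this is Lemma \ref{lem:translate}(2) with $t=t_\nu$. Indeed, the other sites $\mu$ of the cell attached for $J$ lie in $k$ or in $k+t_{\nu'}$ with $\nu'\neq\nu$, so $\mu-t_\nu$ is transcendental over $k$. For $J$ regular, we have $b_{\nu\lambda J}^+=b_{\nu\lambda J}^-\in J$, and the claim follows from \eqref{eq:PJ} and Lemma \ref{lem:absorb}(2).

Choose $Z\in\proj T$ of class $s(w_\nu)$. The cell $\fc_\nu$ has a representation on $Z$ with zero boundary: use Lemma \ref{lem:translate}(1) if it is rational, and note that $Z=0$ if it is infinite. Adding all these representations, we obtain one on
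\[
P'=Z\oplus\bigoplus_{J\in Q_\nu}P_J.
\]
By \eqref{eq:object} and \eqref{eq:PJ}, $[P']=s(u_\nu)$. By \eqref{eq:boundary}, the boundary modules are isomorphic to $F(X_{\nu\lambda}^\pm)\oplus D_\lambda$, where $[D_\lambda]=s(d_{\nu\lambda})$. Lemma \ref{lem:cancel} removes the $D_\lambda$, and Lemma \ref{lem:universal} then extends $F$ to $\proj R_\nu$ with $F(P_\nu)=P'$.

The homomorphisms $\alpha=\V(F)$ and $\beta=s\rho$ agree on $\V(R_{\nu-1})$ and at $[P_\nu]$. Let $I$ be the order-ideal of $\V(R_\nu)$ generated by $[P_\nu]$, and let $v\in\Gamma_I$. By Proposition \ref{prop:attach}(2), $v+y=n[P_\nu]+y'$ for some $n\in\N$ and $y,y'\in I^-$. Thus
\[
\alpha(v)+c=\beta(v)+c,\qquad\text{where }c=\alpha(y)=\beta(y).
\]
Since $y\in\gen v$, we have $c\in\gen{\alpha(v)}\cap\gen{\beta(v)}$. As $\V(T)$ is separative, $\alpha(v)=\beta(v)$. Hence $\alpha=\beta$ on $\V(R_\nu)=\V(R_{\nu-1})+I$, and the induction is complete.
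\end{proof}

\medskip
\noindent\emph{Proof of Theorem \ref{ThmA}.}
Write $M$ as a direct limit of monoids of finite type. These monoids and $M$ are countable. So a diagonal argument gives an increasing sequence of indices such that every element of $M$ is reached at some stage, and any two elements at a given stage with the same image in $M$ become equal at a later stage. Thus $M=\varinjlim(N_n,f_n)$ for a sequence $0=N_0,N_1,\dots$ of monoids of finite type.

Start with the infinite field $k_0=K(t)$, the algebra $T_0=0$, and $r_0=s_0=0$. Given $k_n$, $T_n$, $r_n$ and $s_n$, apply Theorem \ref{thm:lift} to $f_nr_n\colon\V(T_n)\to N_{n+1}$. We obtain $k_{n+1}$, $T_{n+1}$, $r_{n+1}$, $s_{n+1}$ and a $K$-linear functor $F_n\colon\proj T_n\to\proj T_{n+1}$ such that
\[
r_{n+1}s_{n+1}=\mathrm{id},\qquad\V(F_n)=s_{n+1}f_nr_n.
\]
It follows that
\[
r_{n+1}\V(F_n)=f_nr_n,\qquad\V(F_n)s_n=s_{n+1}f_n,\qquad\V(F_n)s_nr_n=\V(F_n).
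\]
So the $r_n$ and the $s_n$ induce mutually inverse maps between $\varinjlim\V(T_n)$ and $M$.

Put $Y_0=0$ and $Y_{n+1}=F_n(Y_n)\oplus T_{n+1}$. Each $Y_n$ is a progenerator, so $\End(Y_n)$ is a regular $K$-algebra with monoid $\V(T_n)$. The homomorphism $\End(Y_n)\to\End(Y_{n+1})$ given by $a\mapsto F_n(a)\oplus0$ induces $\V(F_n)$. Therefore $R=\varinjlim\End(Y_n)$ is a regular $K$-algebra with $\V(R)\cong M$.

If $M$ has an order-unit, represent it by an idempotent $e\in M_l(R)$ and replace $R$ by $eM_l(R)e$. \qed

\section{A monoid of cardinality $\aleph_1$}\label{sec:aleph}

\subsection{Monoids over Boolean algebras}
Let $\cB$ be a Boolean algebra of subsets of a set $X$, and let $\Delta$ be an abelian group. Let $H$ be a map from $\cB$ to the subgroups of $\Delta$ such that
\begin{equation}\label{eq:H}
H(\emptyset)=0,\qquad H(U\cup V)=H(U)+H(V).
\end{equation}
Define
\[
M(\cB,\Delta,H)=\{0\}\sqcup\bigsqcup_{U\in\cB}\Delta/H(U).
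\]
We write $[g,U]$ for the class of $g$ in the component $\Delta/H(U)$. Addition is given by $[g,U]+[g',V]=[g+g',U\cup V]$, and $0$ is an adjoined neutral element.

\begin{lemma}\label{lem:boolean}
$M(\cB,\Delta,H)$ is a tame conical refinement monoid with order-unit $[0,X]$.
\end{lemma}

\begin{proof}
It is clearly conical, and $[g,U]+[-g,X]=[0,X]$. Refinement is trivial when one of the four terms is $0$. Suppose that
\[
[g_1,U_1]+[g_2,U_2]=[g_1',V_1]+[g_2',V_2].
\]
By \eqref{eq:H}, we may change the representatives $g_1,g_2$ so that $g_1+g_2=g_1'+g_2'$ in $\Delta$. A refinement matrix is then
\[
\begin{pmatrix}[g_1,U_1\cap V_1]&[0,U_1\cap V_2]\\ [g_1'-g_1,U_2\cap V_1]&[g_2',U_2\cap V_2]\end{pmatrix}.
\]

For a finite subalgebra $\cB_0\subseteq\cB$ and a finitely generated subgroup $\Delta_0\subseteq\Delta$, let $H_0(U)$ be the sum of the groups $H(V)\cap\Delta_0$ over the atoms $V\subseteq U$ of $\cB_0$. By the above, $M(\cB_0,\Delta_0,H_0)$ is a finitely generated refinement monoid. Write $(\cB_0,\Delta_0)\le(\cB_1,\Delta_1)$ if $\cB_0\subseteq\cB_1$, $\Delta_0\subseteq\Delta_1$, and $H_0(U)\subseteq H_1(U)$ for all $U\in\cB_0$. The groups $H_0(U)$ are finitely generated, so by \eqref{eq:H} the last condition can always be achieved by enlarging $\Delta_1$. Hence this order is directed. In the same way, each element of $H(U)$ lies in some $H_0(U)$. So the direct limit is $M(\cB,\Delta,H)$.
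\end{proof}

\begin{proposition}\label{prop:measure}
Assume that $H(X)=\Delta$ and that $M(\cB,\Delta,H)\cong\V(R)$ for a regular ring $R$. Then for every $g\in\Delta$ there is a finitely additive map $\mu\colon\cB\to\Delta$ with $\mu(X)=g$ and $\mu(U)\in H(U)$ for all $U\in\cB$.
\end{proposition}

\begin{proof}
Passing to a corner of a matrix ring, we may assume that $R$ is unital. Let $I_U$ be the ideal corresponding to the order-ideal $\{0\}\cup\{[h,V]:h\in\Delta,\ V\subseteq U\}$, and put $L=I_\emptyset$. Then $K_0(I_U)=\Delta/H(U)$, and $K_0(L)\to K_0(I_U)$ is the quotient map. In particular $K_0(L)=\Delta$ and $K_0(R)=0$. By \eqref{eq:K}, there is $a\in GL_n(R/L)$ with $\partial[a]=g$.

The map $U\mapsto I_U$ is a lattice homomorphism, so $R/L=I_U/L\oplus I_{X\setminus U}/L$. Hence $I_U/L$ is generated by a central idempotent $c_U$ of $R/L$. For disjoint $U$ and $V$, the idempotents $c_U$ and $c_V$ are orthogonal and their sum is $c_{U\cup V}$. Put
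\[
a_U=c_Ua+(1-c_U),\qquad\mu(U)=\partial[a_U].
\]
Then $a_Ua_V=a_{U\cup V}$ for disjoint $U$ and $V$. So $\mu$ is finitely additive, and $\mu(X)=g$.

Lift $a_U$ to $b=1+y$ with $y\in M_n(I_U)$, and choose an idempotent $e\in M_n(I_U)$ with $y=eye$. Then $b$ is the direct sum of an endomorphism of $eR^n$ and the identity of $(1-e)R^n$. Hence, in $\V(I_U)$,
\[
[\ker b]+[beR^n]=[eR^n]=[\coker b]+[beR^n].
\]
Thus $\mu(U)$ vanishes in $K_0(I_U)$, which means that $\mu(U)\in H(U)$.
\end{proof}

\subsection{The example}
For two functions with the same domain, write $f=^*f'$ if they differ at only finitely many points. The classical construction of an Aronszajn tree provides, in ZFC, injective maps $q_\alpha\colon\alpha\to\N$, for $\alpha<\omega_1$, such that $q_\alpha=^*q_\beta|_\alpha$ whenever $\alpha<\beta$ \cite[proof of Theorem II.5.9]{Kunen}.

\medskip
\noindent\emph{Proof of Theorem \ref{ThmC}.}
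Let $\cB$ be the algebra of finite and cofinite subsets of $X=\omega_1$. Put
\[
\Delta=\Z\oplus\bigoplus_{\alpha<\omega_1}\Z^{(\alpha)},
\]
where $\Z^{(\alpha)}$ is the group of finitely supported functions $\alpha\to\Z$. To $g=(n,(h_\alpha))\in\Delta$ we associate the functions $g^\alpha=nq_\alpha+h_\alpha\colon\alpha\to\Z$. For finite $F\subseteq X$, define
\[
H(F)=\bigoplus_{\alpha\in F}\Z^{(\alpha)},\qquad
H(X\setminus F)=\{g\in\Delta:g^\alpha=g^\beta|_\alpha\text{ for all }\alpha<\beta\text{ in }F\}.
\]
Note that $H(\emptyset)=0$ and $H(X)=\Delta$.

It suffices to check \eqref{eq:H} for disjoint sets, since this case implies that $H$ is monotone. The case of two finite sets is clear. It remains to show, for disjoint finite sets $E$ and $F$, that
\[
H(X\setminus F)=H(X\setminus(E\cup F))+H(E).
\]
The inclusion $\supseteq$ is immediate. Let $g=(n,(h_\alpha))\in H(X\setminus F)$, and choose $\beta<\omega_1$ above $E\cup F$. There is a function $f\colon\beta\to\Z$ with $f=^*nq_\beta$ that extends $g^\alpha$ for every $\alpha\in F$. Indeed, extend $g^{\max F}$ by the values of $nq_\beta$, or take $f=nq_\beta$ if $F$ is empty. For each $\alpha\in E$, replace $h_\alpha$ by the finitely supported function $f|_\alpha-nq_\alpha$. This gives an element $g'\in H(X\setminus(E\cup F))$ with $g-g'\in H(E)$, as required.

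By Lemma \ref{lem:boolean}, $M=M(\cB,\Delta,H)$ is a tame conical refinement monoid with an order-unit. Its cardinality is $\aleph_1$.

Suppose that $M\cong\V(R)$ with $R$ regular, and apply Proposition \ref{prop:measure} to $g=(1,0)$. Then $m_\alpha=\mu(\{\alpha\})$ belongs to the summand $\Z^{(\alpha)}$ of $\Delta$. For $\alpha<\beta$ we have
\[
g-m_\alpha-m_\beta=\mu(X\setminus\{\alpha,\beta\})\in H(X\setminus\{\alpha,\beta\}),
\]
that is, $q_\alpha-m_\alpha=(q_\beta-m_\beta)|_\alpha$. These functions therefore glue to a map $f\colon\omega_1\to\Z$ with $f|_\alpha=^*q_\alpha$ for every $\alpha$.

Since $\omega_1$ is uncountable, $f$ is constant on a countably infinite set, and this set is contained in some $\alpha<\omega_1$. This contradicts the injectivity of $q_\alpha$. \qed

\end{document}
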